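\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\coh}{\mathrm{H}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\Oring}{\mathcal{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Xh}{\widehat{X}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spz}{sp}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
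\numberwithin{equation}{section}

\title[Weyl group monodromy of rational singularities]{A short proof of Weyl group monodromy for rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D05, 14J17; Secondary 14B07, 14F20, 14G20}
\keywords{monodromy, rational double points, simultaneous resolutions, good reduction}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kountouridis on smooth proper surfaces that acquire a rational double point in mixed characteristic: inertia acts on $\ell$-adic cohomology through the Weyl group of the singularity, and the kernel of this action cuts out the smallest field of good reduction. We compare two simultaneous resolutions through the closure of a graph, and we show that one exists by a Riemann--Roch count. The proof uses neither Lie algebras nor the Brieskorn--Artin resolution theorem, and it is the same in every residue characteristic. The extension to rational singularities that deform in their Artin component follows as well.
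\end{abstract}

\maketitle
\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}

Let $\Lambda$ be a complete discrete valuation ring whose fraction field $K$ has characteristic zero and whose residue field $k$ is algebraically closed of characteristic $p>0$. The inertia group $I_K=\Gal(\Kbar/K)$ acts on the $\ell$-adic cohomology of any smooth proper variety over $K$, for $\ell\neq p$, and good reduction forces this action to be trivial. The converse holds for abelian varieties \cite{ST68}, and for K3 surfaces with a potential Kulikov model \cite{LM18}, but it fails in general.

More can be said when the variety comes with a mildly singular model. For an ordinary double point, the Picard--Lefschetz formula gives the action \cite[Exp.~XV]{SGA7}. For a rational double point on a surface, Kountouridis \cite{Kou} showed that inertia acts through the Weyl group of the singularity and detects good reduction, provided that $p$ is good for the root system (for instance $p>5$). His proof builds transverse slices and the Grothendieck--Springer resolution over $\Lambda$, proves that the slices are miniversal, and matches monodromy with the Springer action by means of relatively perverse sheaves. Here we prove the theorem by working on the given model alone.

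\subsection{Main results.}
A \emph{surface degeneration} is a flat proper $\Lambda$-scheme $X$ such that $X_K$ is a smooth surface and $X_k$ has exactly one singular point $x$. Suppose that $x$ is rational. Let $\Phi$ be the lattice spanned by the exceptional curves of the minimal resolution of $X_k$, and let $W$ be the group generated by the reflections in those of self-intersection $-2$. It acts faithfully on $V_\ell=\Phi^\vee\otimes\Ql=\Phi\otimes\Ql$. For a rational double point, $\Phi$ is an $ADE$ root lattice and $V_\ell$ is the reflection representation of its Weyl group $W$.

\begin{Thm}\label{thm:main}
Let $X/\Lambda$ be a surface degeneration such that $x$ is a rational double point. There is a homomorphism $\rho\colon I_K\to W$, independent of $\ell\neq p$, with the following properties.
\begin{itemize}
\item[\emph{(i)}] $I_K$ acts trivially on $\coh^n(X_{\Kbar},\Ql)$ for $n\neq2$. There is an equivariant decomposition
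\begin{equation}\label{eq:splitting}
\coh^2(X_{\Kbar},\Ql)\simeq\coh^2(X_k,\Ql)\oplus V_\ell(-1),
\end{equation}
where $I_K$ acts trivially on the first summand and through $\rho$ on the second. Thus, if $L$ is the field fixed by the kernel of the action on $\coh^2(X_{\Kbar},\Ql)$, then $\rho$ embeds $\Gal(L/K)$ in $W$.
\item[\emph{(ii)}] For a finite extension $M/K$, the surface $X_M$ has good reduction in the category of algebraic spaces if and only if $M\supseteq L$. The field $L$ and the isomorphism class of the $I_K$-representation $V_\ell$ depend only on the $\Lambda$-algebra $\widehat{\Oring}_{X,x}$.
\end{itemize}
\end{Thm}

\begin{Thm}\label{thm:rational}
The same conclusions hold when $x$ is any rational singularity, provided that the deformation of $x$ induced by $X$ lies in the Artin component.
\end{Thm}

These are Theorems 1.1 and 1.3 of \cite{Kou}, with no hypothesis on $p$.

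\subsection{Proof outline.}
Let $Y$ and $Y'$ be two simultaneous resolutions of one family. They have the same generic fiber, and they have the same special fiber $\St$, with exceptional curves $E_i$. For dimension reasons, the graph of the identification of the generic fibers specializes to a cycle
\[
\Delta+\sum a_{ij}\,E_i\times E_j,\qquad a_{ij}\in\mathbb{Z}_{\geq0},
\]
on $\St\times\St$. It follows from this shape that the cycle acts on cohomology as an element of $W$, and that this element is trivial only if $Y\simeq Y'$. We use this comparison twice.

The first use is to construct a simultaneous resolution. Lifts of $\St\to X_k$ over $X$ are classified by a complete local $\Lambda$-algebra $R$, and Riemann--Roch gives $\dim R\geq1$. A curve in the special fiber of $\Spec R$ would give infinitely many simultaneous resolutions of a constant family, whereas the comparison allows at most $|W|$. Hence $R$ has a point in a finite extension of $\Lambda$.

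The second use is to compare this resolution with its Galois conjugates. This produces $\rho$. It also shows that $\ker\rho$ fixes our point of $R$, which therefore gives a smooth model over the integers of $L$.

\begin{ex}[Ordinary double points]
Let $p\neq2$ and $X=\{x_0x_1=x_2^2-\pi x_3^2\}\subset\mathbb{P}^3_\Lambda$, with $\pi$ a uniformizer. Over $\Lambda[\sqrt\pi]$ there are two conjugate small resolutions. The closure of the graph is the blow-up of the singular point, and its special fiber is $\Delta+E\times E$. This cycle acts as the Picard--Lefschetz reflection $v\mapsto v+(v\cdot E)E$.
\end{ex}

The closest earlier work other than \cite{Kou} is due to Artin and Shepherd-Barron. Extending Brieskorn's results, Artin \cite{Art74} represented the functor of simultaneous resolutions by an algebraic space, and showed that it gives a finite cover of a component of the versal deformation space. Shepherd-Barron added markings and polarizations to this functor to prove that the cover has group $W$ in every characteristic. He deduced that a smoothing of rational double points has a simultaneous resolution exactly when its monodromy is trivial \cite[Thm.~2.10, Cor.~2.13]{SB21}. So we claim no novelty for the range of $p$, only for the proof. Our proof of Theorem~\ref{thm:main} needs none of these results, and it involves no versal deformation of the singularity, no normal forms and no flops.

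Several of its ideas are borrowed. The specialization of graphs goes back to Matsusaka--Mumford \cite{MM64}, and limit cycles of the above shape appear in the work of Burns--Rapoport on K3 surfaces \cite{BR75}. Weyl groups are used to compare smooth models of K3 surfaces in \cite{CLL19}, which builds on the flops of \cite{LM18}. The ring $R$ is an infinitesimal version of Artin's space. Finding a characteristic zero point from a dimension bound and a finiteness statement is a familiar method for Galois deformation rings \cite{Maz89, KW09}. Finally, Lemma~\ref{lem:count} is equivalent to an identity for Tjurina numbers that Hirokado verified case by case \cite[\S\S4--5]{Hir19}.

\subsection*{Organization of the paper.}
Section~\ref{sec:def} constructs $R$ by standard deformation theory, and Section~\ref{sec:graph} proves the comparison. Theorem~\ref{thm:main} is proved in Section~\ref{sec:monodromy} and Theorem~\ref{thm:rational} in Section~\ref{sec:rational}.

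\subsection*{Notations.}
\begin{itemize}
\item We write $\pi$ for a uniformizer of $\Lambda$, and $\Lambda_M$ for the ring of integers of a finite extension $M\subset\Kbar$ of $K$. Homomorphisms of local rings are local and induce the identity on $k$.
\item Surfaces are geometrically connected. This loses nothing, as the connected components of a surface degeneration that miss $x$ are smooth over $\Lambda$.
\item Since $\Lambda$ contains all $\ell$-power roots of unity, we fix an isomorphism $\Ql(1)\simeq\Ql$ and omit Tate twists from the proofs.
\end{itemize}

\section{Simultaneous resolutions and their deformation ring}\label{sec:def}

In this section and the next, $\Lambda$ is any complete discrete valuation ring with residue field $k$, and the generic fiber may be singular. We need this generality for a constant family over $k[\![t]\!]$. So let $X$ be a flat proper $\Lambda$-scheme whose geometric fibers are normal surfaces, and suppose that $S=X_k$ has a single singular point $x$, which is rational.

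\subsection{Rational singularities.}\label{sec:sing}
We use the following classical facts \cite{Art66, Lip69}. The minimal resolution $f\colon\St\to S$ satisfies $\mathrm{R}f_*\Oring_{\St}=\Oring_S$. Its exceptional curves $E_1,\dots,E_r$ form a tree of smooth rational curves and are a basis of a negative definite lattice $\Phi$. The canonical class $\kappa$ of $\St$ satisfies
\begin{equation}\label{eq:nef}
\kappa\cdot E_i=-2-E_i^2\geq0.
\end{equation}
Each connected component of the union of the exceptional $(-2)$-curves consists of the simple roots of an irreducible $ADE$ lattice, and $W$ is the product of the corresponding Weyl groups. The point $x$ is a rational double point when $E_i^2=-2$ for all $i$. In that case $S$ is a local complete intersection and $f^*\omega_S\simeq\omega_{\St}$.

\subsection{Simultaneous resolutions.}

\begin{Def}
A \emph{simultaneous resolution} of $X$ is a proper morphism $Y\to X$, with $Y$ an algebraic space smooth over $\Lambda$, which is the minimal resolution on both geometric fibers. We write $\Res(X)$ for the set of their isomorphism classes over $X$.
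\end{Def}

Such a morphism is an isomorphism over the smooth locus of $X/\Lambda$, and there is a unique $S$-isomorphism $Y_k\simeq\St$.

To construct one we use formal gluing, which goes back to \cite{Art70}, in the following form \cite[Thm.~B(4)]{HR23}. \emph{Let $N'\to N$ be a flat morphism of noetherian schemes with $N$ excellent, and let $D\subset N$ be a closed subscheme with $N'\times_ND=D$. Then base change is an equivalence from the category of proper algebraic spaces over $N$ whose structure map is an isomorphism away from $D$ to the corresponding category over $N'$.} The reference treats all algebraic spaces locally of finite presentation; properness can be checked on the fpqc cover $N'\sqcup(N\setminus D)$.

Put $B=\widehat{\Oring}_{X,x}$ and $\Xh=\Spec B$.

\begin{Lemma}\label{lem:glue}
Let $Z\to\Xh$ be a proper morphism of algebraic spaces such that $Z$ is flat over $\Lambda$ and $Z_k$ is the minimal resolution $\St\times_S\Xh_k$ of $\Xh_k$. Then $Z\simeq Y\times_X\Xh$ for a simultaneous resolution $Y$ of $X$.
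\end{Lemma}

\begin{proof}
By the fiberwise criterion, $Z\to\Xh$ is an isomorphism outside a closed subscheme $D$ with $D_k$ supported at $x$. As $B$ is complete, $D$ is finite over $\Lambda$. Hence $D\to X$ is finite, and it is a closed immersion because it is one modulo $\pi$. The coordinate ring of $D$ is then a complete quotient of $\Oring_{X,x}$, so $\Xh\times_XD=D$.

Formal gluing gives a proper morphism $Y\to X$ which is an isomorphism outside $D$ and pulls back to $Z$. The space $Y$ is proper and flat over $\Lambda$ with special fiber $\St$, so it is smooth. The map $Y_{\Kbar}\to X_{\Kbar}$ is an isomorphism outside a finite set, and its fibers have dimension at most $1$ by semicontinuity, so it is a resolution. A curve that it contracts specializes to an effective sum of the $E_i$. By \eqref{eq:nef} such a curve has nonnegative canonical degree, so the resolution is minimal.
\end{proof}

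\subsection{Formal deformations of the resolution.}
For an Artinian local $\Lambda$-algebra $A$ with residue field $k$, let $F(A)$ be the set of isomorphism classes of $X_A$-schemes that are flat over $A$ and reduce to the $S$-scheme $\St$. With $\LL$ denoting the cotangent complex, put
\[
T^i=\Ext^i(\LL_{\St/S},\Oring_{\St}).
\]
These are finite-dimensional $k$-vector spaces, and $T^0=0$ because $\Omega_{\St/S}$ is a torsion sheaf. Let $A'\to A$ be a surjection whose kernel $J$ is killed by $\m_{A'}$. By \cite[III.2.1.7]{Ill71}, the obstruction to lifting an element of $F(A)$ to $A'$ is a functorial class in $T^2\otimes J$. When it vanishes, the lifts form a torsor under $T^1\otimes J$, and each has automorphism group $T^0\otimes J=0$.

\begin{Prop}\label{prop:ring}
The functor $F$ is pro-represented by a complete noetherian local $\Lambda$-algebra $R$, and:
\begin{itemize}
\item[\emph{(i)}] $\dim R\geq1+\dim T^1-\dim T^2$.
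\item[\emph{(ii)}] Let $\Lambda\to\Lambda'$ be a homomorphism, not necessarily injective, to a complete discrete valuation ring with residue field $k$. Then completion along the special fiber is a surjection $\Res(X_{\Lambda'})\to\Hom_\Lambda(R,\Lambda')$, functorial in $\Lambda'$.
\end{itemize}
\end{Prop}

\begin{proof}
Our objects have no nontrivial automorphisms, so fiber products of structure sheaves give $F(A'\times_AA'')=F(A')\times_{F(A)}F(A'')$ whenever $A''\to A$ is surjective. The tangent space $T^1$ is finite-dimensional. These are the hypotheses of Schlessinger's criterion \cite[Thm.~2.11]{Sch68}, which gives $R$.

For (i) we recall the usual argument. Write $R=P/I$, where $(P,\m)$ is a power series ring over $\Lambda$ in $\dim T^1$ variables and $I\subset\m^2+\pi P$. It suffices to show that $J=I/\m I$ has dimension at most $\dim T^2$. By Artin--Rees, $J$ is the kernel of $P/(\m I+\m^n)\to A:=R/\m^nR$ for $n\gg0$. If $\dim J>\dim T^2$, the obstruction to lifting the universal element of $F(A)$ lies in $T^2\otimes J'$ for some hyperplane $J'\subset J$. Dividing by $J'$, we get a quotient $A'$ of $P$ in which $I$ is nonzero, such that $R\to A$ lifts to $A'$. The quotient map $P\to A'$ and the composite $P\to R\to A'$ differ by a $\Lambda$-derivation $P\to J/J'\simeq k$. This derivation kills $\m^2+\pi P$, so the quotient map kills $I$, a contradiction.

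For (ii), an element of $\Hom_\Lambda(R,\Lambda')$ is a compatible system of lifts of $\St$ over the Artinian quotients of $\Lambda'$, and we must algebraize it. We may rename $\Lambda'$ as $\Lambda$ and write the system as $Y_n\to X_n=X\otimes\Lambda/\pi^{n+1}$. These maps are proper, and are isomorphisms away from $x$. Put $Z_n=Y_n\times_X\Xh$. The scheme $Z_0$ is projective over $B/\pi$ with fibers of dimension at most $1$. Hence $\coh^2(Z_0,\Oring_{Z_0})=0$, and an ample line bundle on $Z_0$ lifts compatibly to all the $Z_n$. As $B$ is $\pi$-adically complete, Grothendieck's existence theorem \cite[5.4.5]{EGA3} gives a projective $B$-scheme $Z$ with reductions $Z_n$. It is flat over $\Lambda$ by the local flatness criterion. Let $Y$ be the simultaneous resolution given by Lemma~\ref{lem:glue}. Then $Y\times_XX_n$ and $Y_n$ both pull back to $Z_n$, so they are isomorphic by formal gluing on $X_n$.
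\end{proof}

\section{The geometry of the graph closure}\label{sec:graph}

We keep the setting of Section~\ref{sec:def}, and attach an element of $W$ to each pair of simultaneous resolutions.

\subsection{Isometries of root lattices.}
The following well-known fact is all that we need about Weyl groups.

\begin{Lemma}\label{lem:lattice}
An isometry of an irreducible $ADE$ root lattice $Q$ that acts trivially on $Q^\vee/Q$ belongs to the Weyl group of $Q$.
\end{Lemma}

\begin{proof}
An isometry permutes the roots, as they are the vectors of square $-2$. The Weyl group acts transitively on systems of simple roots and trivially on $Q^\vee/Q$. It is therefore enough to see that nontrivial diagram automorphisms act nontrivially on $Q^\vee/Q$ (see \cite[Planches]{Bou68}). For $A_n$ with $n\geq2$, and for $E_6$, the nontrivial automorphism acts as $-1$ on $\mathbb{Z}/(n+1)$ and $\mathbb{Z}/3$ respectively. For $D_n$, the three nonzero classes are permuted like the three ends of the diagram. The remaining diagrams have no symmetry.
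\end{proof}

\subsection{Comparing two simultaneous resolutions.}
Cycle classes embed $\Phi$ in $\coh^2(\St,\Ql)$. We let $W$ act on $\coh^*(\St,\Ql)$ by the reflections $v\mapsto v+(v\cdot E_i)E_i$ in degree $2$, where $E_i^2=-2$, and trivially in other degrees. This action is faithful.

For a simultaneous resolution $Y$, smooth and proper base change for algebraic spaces \cite[Ch.~VII]{Art73} gives an isomorphism
\[
\spz_Y\colon\coh^*(\St,\Ql)\xleftarrow{\ \sim\ }\coh^*(Y,\Ql)\xrightarrow{\ \sim\ }\coh^*(Y_{\Kbar},\Ql)
\]
that preserves the intersection pairing. If $Y'$ is a second simultaneous resolution, then $Y_{\Kbar}=Y'_{\Kbar}$, since both are the minimal resolution of $X_{\Kbar}$. We obtain an isometry
\[
w(Y,Y')=\spz_{Y'}^{-1}\circ\spz_Y
\]
of $\coh^*(\St,\Ql)$.

Let $\Gamma\subset Y\times_XY'$ be the schematic closure of the smooth locus of $X/\Lambda$. It is integral, proper and flat over $\Lambda$, and $\Gamma_{\Kbar}$ is the graph of the identification $Y_{\Kbar}=Y'_{\Kbar}$. Thus $\Gamma_k$ has pure dimension $2$. It lies in $\St\times_S\St$, whose irreducible components are the diagonal $\Delta$ and the surfaces $E_i\times E_j$, and it agrees with $\Delta$ over $S\setminus\{x\}$. Its cycle is therefore
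\begin{equation}\label{eq:cycle}
[\Gamma_k]=\Delta+\sum_{i,j}a_{ij}\,E_i\times E_j,\qquad a_{ij}\in\mathbb{Z}_{\geq0}.
\end{equation}

\begin{Prop}\label{prop:compare}
Put $w=w(Y,Y')$.
\begin{itemize}
\item[\emph{(i)}] $w$ is the identity in degrees other than $2$, and in degree $2$
\begin{equation}\label{eq:w}
w(v)=v+\sum_{i,j}a_{ij}(v\cdot E_i)E_j.
\end{equation}
\item[\emph{(ii)}] If $w=1$, then $Y\simeq Y'$ over $X$.
\item[\emph{(iii)}] $w$ belongs to $W$.
\end{itemize}
\end{Prop}

\begin{proof}
For (i), take $v\in\coh^n(\St,\Ql)$ and $v'\in\coh^{4-n}(\St,\Ql)$. Extend $v$ to $Y$ and $v'$ to $Y'$, and take the product of their pullbacks to $\Gamma$. The trace map of a flat family commutes with base change \cite[Exp.~XVIII, Thm.~2.9]{SGA4}, so this class has the same degree on $\Gamma_{\Kbar}$ as on $[\Gamma_k]$.\footnote{The reference concerns schemes. By Chow's lemma \cite[IV.3.1]{Knu71} there is a birational morphism $\Gamma'\to\Gamma$ with $\Gamma'$ an integral projective $\Lambda$-scheme. The cycle $[\Gamma'_k]=\operatorname{div}(\pi)$ pushes forward to $[\Gamma_k]$, so the statement for $\Gamma'$ implies the one for $\Gamma$.} By \eqref{eq:cycle}, this says that
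\[
w(v)\cdot v'=v\cdot v'+\sum_{i,j}a_{ij}(v\cdot E_i)(v'\cdot E_j)
\]
when $n=2$. When $n\neq2$ the sum is absent, because one of $v,v'$ has degree at least $3$ and so vanishes on every curve. Poincar\'e duality now gives (i).

For (ii), if $w=1$ then all the $a_{ij}$ vanish, since $\Phi$ is nondegenerate. So $\Gamma_k$ is supported on $\Delta$, and the projections $\Gamma\to Y$ and $\Gamma\to Y'$ are finite and birational. Their targets are normal, so both are isomorphisms.

For (iii), we first show that if $a_{ij}\neq0$, then $E_i$ and $E_j$ lie in one connected configuration of exceptional $(-2)$-curves. For a rational double point there is nothing to prove. In general $w(\kappa)=\kappa$, because $\spz_Y$ and $\spz_{Y'}$ both send $\kappa$ to the canonical class. So $\sum_ia_{ij}(\kappa\cdot E_i)=0$ for each $j$, and by \eqref{eq:nef}, $a_{ij}\neq0$ forces $E_i^2=-2$. Exchanging $Y$ and $Y'$ shows that it also forces $E_j^2=-2$. The fiber of $\Gamma\to Y$ over a general point $e\in E_i$ is $\{e\}\cup\bigcup_{j:\,a_{ij}\neq0}E_j$. It is connected by Zariski's connectedness theorem, which proves the claim.

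Now let $Q$ be the root lattice of a maximal connected configuration of exceptional $(-2)$-curves. By the claim and \eqref{eq:w}, we have $w(v)-v\in Q$ for all $v\in Q^\vee$. Hence $w$ restricts to an isometry of $Q$ that is trivial on $Q^\vee/Q$, and this restriction lies in the Weyl group of $Q$ by Lemma~\ref{lem:lattice}. Finally, $w$ fixes every class orthogonal to all the exceptional $(-2)$-curves. So $w\in W$.
\end{proof}

\begin{Cor}\label{cor:finite}
The set $\Res(X)$ has at most $|W|$ elements.
\end{Cor}

\begin{proof}
Fix a simultaneous resolution $Y''$, if there is one. If $w(Y,Y'')=w(Y',Y'')$, then $w(Y,Y')=1$. So $Y\mapsto w(Y,Y'')$ is an injection of $\Res(X)$ into $W$.
\end{proof}

\section{Monodromy and the Weyl group}\label{sec:monodromy}

From now on $\Lambda$ has mixed characteristic and $X$ is a surface degeneration with $x$ rational. We first construct a simultaneous resolution, and then read off the monodromy from its conjugates.

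\subsection{Resolving rational double points.}

\begin{Lemma}\label{lem:count}
If $x$ is a rational double point, then $\dim T^1=\dim T^2$.
\end{Lemma}

\begin{proof}
Write $\Theta$ for tangent bundles. The morphism $X\to\Spec\Lambda$ is flat and a local complete intersection. So $\LL_{X/\Lambda}^\vee$ is a perfect complex in degrees $0$ and $1$, and its restrictions to the two fibers are $\LL_S^\vee$ and $\Theta_{X_K}$. Dualize the transitivity triangle of $\St\to S\to\Spec k$ and push it forward to $S$. Since $\mathrm{R}f_*\Oring_{\St}=\Oring_S$, we get a triangle
\[
\mathrm{R}f_*\LL_{\St/S}^\vee\longrightarrow\mathrm{R}f_*\Theta_{\St}\longrightarrow\LL_S^\vee\xrightarrow{\ +1\ }.
\]
The last two terms have cohomology sheaves only in degrees $0$ and $1$. The first is supported at $x$, and its hypercohomology groups are the $T^i$. Hence $T^i=0$ for $i>2$. As $T^0=0$, and as Euler characteristics of perfect complexes are constant in flat proper families,
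\[
\dim T^2-\dim T^1=\chi(\Theta_{\St})-\chi(\LL_S^\vee)=\chi(\Theta_{\St})-\chi(\Theta_{X_K}).
\]
On a smooth proper surface, Riemann--Roch and Noether's formula give
\[
\chi(\Theta)=2c_1^2-10\chi(\Oring)=2\chi(\omega^{-1})-12\chi(\Oring).
\]
The right-hand side is the same for $\St$ and for $X_K$. Indeed $\omega_{X/\Lambda}$ is a line bundle and $f^*\omega_S\simeq\omega_{\St}$, so $\chi(\omega_{\St}^m)=\chi(\omega_S^m)=\chi(\omega_{X_K}^m)$ for every $m\in\mathbb{Z}$.
\end{proof}

\begin{Prop}\label{prop:exist}
If $x$ is a rational double point, then $X_{\Lambda_M}$ has a simultaneous resolution for some finite extension $M/K$.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:ring}(i) and Lemma~\ref{lem:count}, $\dim R\geq1$. Normalizing a one-dimensional integral quotient of $R$, we get a complete discrete valuation ring $\Lambda'$ with residue field $k$ and a homomorphism $\phi\colon R\to\Lambda'$ with $\phi(\m_R)\neq0$.

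Suppose that $\phi(\pi)=0$. Then $\Lambda'\simeq k[\![t]\!]$ as an algebra over $\Lambda/\pi=k$. Composing $\phi$ with the substitutions $t\mapsto t^n$ for $n\geq1$ gives infinitely many distinct $\Lambda$-homomorphisms $R\to k[\![t]\!]$. By Proposition~\ref{prop:ring}(ii), the constant family $S\otimes_kk[\![t]\!]$ then has infinitely many simultaneous resolutions. This contradicts Corollary~\ref{cor:finite}.

So $\phi(\pi)\neq0$, and $\Lambda'$ is a finite extension $\Lambda_M$ of $\Lambda$. Proposition~\ref{prop:ring}(ii) applied to $\phi$ gives the simultaneous resolution.
\end{proof}

\subsection{Proof of the main theorem.}
Theorem~\ref{thm:main} follows from Proposition~\ref{prop:exist} and the next statement.

\begin{Thm}\label{thm:general}
Let $X$ be a surface degeneration with $x$ rational, and suppose that $X_{\Lambda_M}$ has a simultaneous resolution $Y$ for some finite extension $M/K$. Then all the conclusions of Theorem~\ref{thm:main} hold for $X$.
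\end{Thm}

\begin{proof}
We may assume that $M/K$ is Galois. For $g\in I_K$, let $Y^g$ be the base change of $Y$ along $g\colon\Lambda_M\to\Lambda_M$. It is again a simultaneous resolution of $X_{\Lambda_M}$. The projection $Y^g\to Y$ is the automorphism $1\times\Spec(g)$ on the generic fiber $X_M$. On the special fiber $\St$ it is the identity, because $g$ acts trivially on $k$. Therefore $\spz_{Y^g}=g\circ\spz_Y$, and by Proposition~\ref{prop:compare}(iii)
\begin{equation}\label{eq:rho}
\rho(g):=\spz_Y^{-1}\circ g\circ\spz_Y=w(Y^g,Y)\in W.
\end{equation}
The first expression shows that $\rho$ is a homomorphism, and that $\spz_Y$ identifies the monodromy action with the action of $I_K$ on $\coh^*(\St,\Ql)$ through $\rho$. In particular the monodromy is trivial outside degree $2$. By \eqref{eq:w}, $\rho$ does not depend on $\ell$.

The exceptional locus is a tree of rational curves, so $\mathrm{R}^1f_*\Ql=0$. The Leray spectral sequence then gives an exact sequence
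\[
0\to\coh^2(S,\Ql)\to\coh^2(\St,\Ql)\to\bigoplus_i\coh^2(E_i,\Ql).
\]
Thus $\coh^2(S,\Ql)$ is the orthogonal complement of the nondegenerate subspace $\Phi\otimes\Ql$, and $W$ fixes it pointwise. Restoring the Tate twist, we get \eqref{eq:splitting}. This proves (i).

For (ii), note that $L\subset M$, because $Y^g=Y$ when $g$ fixes $M$. Let $\phi\colon R\to\Lambda_M$ be the homomorphism defined by $Y$, so that $Y^g$ defines $g\circ\phi$. If $\rho(g)=1$, then $Y^g\simeq Y$ by \eqref{eq:rho} and Proposition~\ref{prop:compare}(ii), and hence $g\circ\phi=\phi$. So $\phi$ takes values in $\Lambda_L$. By Proposition~\ref{prop:ring}(ii), $X_{\Lambda_L}$ has a simultaneous resolution. This is a smooth proper model of $X_L$, and its base changes give good reduction over every finite extension of $L$. Conversely, if $X_K$ has good reduction over a finite extension $M'$, then $\Gal(\Kbar/M')$ acts trivially on cohomology by smooth and proper base change, so $M'\supseteq L$.

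It remains to prove that $V_\ell$ and $L$ are local invariants. Let $X'$ be a second surface degeneration, with a $\Lambda$-isomorphism $\widehat{X'}\simeq\Xh$. This identifies the exceptional curves, and so the lattices and the Weyl groups. Put $Z=Y\times_X\Xh$. Lemma~\ref{lem:glue}, applied over $\Lambda_M$, gives a simultaneous resolution $Y'$ of $X'_{\Lambda_M}$ that also pulls back to $Z$. The map $\Xh\to X$ is flat and is an isomorphism on every infinitesimal neighborhood of $x$. So the integers $a_{ij}$ of the pair $(Y^g,Y)$ are the multiplicities of the $E_i\times E_j$ in the special fiber of the schematic closure of $\Xh_{\Lambda_M}\setminus\{x\}$ in $Z^g\times_{\Xh_{\Lambda_M}}Z$. They depend only on $Z$ and $g$. By \eqref{eq:w} and \eqref{eq:rho}, $Y$ and $Y'$ define the same $\rho$, and hence the same representation $V_\ell$ and the same field $L$.
\end{proof}

\begin{Rem}
If $X_k$ has several singular points, the same proofs apply with $B$ the product of the completed local rings at these points. Then $\Phi$ is the sum of their lattices and $W$ is the product of their Weyl groups.
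\end{Rem}

\section{Rational singularities in the Artin component}\label{sec:rational}

To prove Theorem~\ref{thm:rational} we only have to unwind its hypothesis. This is the one place where we use \cite{Art74}, in which the Artin component is defined.

Let $\mathcal{U}$ be an algebraic versal deformation of the singularity over $\Lambda$, and let $A$ be the completed local ring of its base. Let $C$ be the completed local ring of Artin's space of simultaneous resolutions of $\mathcal{U}$, at the point given by the minimal resolution. Then $\mathcal{U}_C$ has a simultaneous resolution, and $C$ is finite over $A$ \cite[Thms.~1 and~3]{Art74}. The \emph{Artin component} is the image of $\Spec C\to\Spec A$. The hypothesis of Theorem~\ref{thm:rational} means that $\widehat{\Oring}_{X,x}$ is the completed local ring at $x$ of the pullback of $\mathcal{U}$ along a homomorphism $A\to\Lambda$ that kills $\ker(A\to C)$.

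\begin{proof}[Proof of Theorem~\ref{thm:rational}]
By the lying-over theorem, $A\to\Lambda$ extends to a homomorphism $C\to\Lambda_M$ for some finite extension $M/K$. Pull the simultaneous resolution of $\mathcal{U}_C$ back to $\Xh_{\Lambda_M}$. Lemma~\ref{lem:glue} turns the result into a simultaneous resolution of $X_{\Lambda_M}$, and Theorem~\ref{thm:general} applies.
\end{proof}

\end{document}
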